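\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Exponential Ergodicity for Speed Up Zig-Zag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speed Up Zig-Zag (SUZZ) is a Piecewise Deterministic Markov Process which Vasdekis and Roberts proved to be exponentially ergodic, even on some heavy tailed targets. Their proof rests on the reachability theorem of Bierkens, Roberts and Zitt. We give a short proof which does not use that theorem. The states from which a given open set can be reached form an open set, and we show that its boundary is empty, using only the invariant measure and a minimisation argument. Invariance itself comes from reversing paths, and the drift condition from a bounded perturbation of a power of the density. The resulting theorem has weaker hypotheses than the original. In particular, it needs neither a non-degenerate local minimum nor a third derivative.

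\noindent \textbf{MSC2020 subject classifications:} Primary 60J25; Secondary 65C05.
\end{abstract}

\maketitle

\section{Introduction}

The Zig-Zag sampler \cite{BFR} is a non-reversible MCMC algorithm built on a Piecewise Deterministic Markov Process (PDMP) \cite{Davis}. A particle moves along the directions $\{\pm1\}^d$ and reverses one coordinate of its velocity at a time. Since its speed is constant, it cannot converge exponentially fast to a heavy tailed target. Vasdekis and Roberts \cite{VR} overcame this by letting the speed depend on the position. Their main result, \cite[Theorem 3.3]{VR}, is that the resulting Speed Up Zig-Zag (SUZZ) process is exponentially ergodic under conditions which allow both heavy tails and an explosive deterministic flow.

The hardest ingredient is irreducibility, because without refreshment a coordinate can only be reversed while it points uphill. In \cite{VR} this is imported from Bierkens, Roberts and Zitt \cite[Theorem 4]{BRZ}, who show that any two states are joined by an admissible path. They first treat Gaussian targets, transfer the paths to a neighbourhood of a non-degenerate minimum of a $C^3$ potential, and then extend to the whole space. The proof in \cite{VR} also uses a Lyapunov function built from iterated logarithms, an analysis of the strong generator for invariance, and the theory of $T$-processes. Bertazzi and Vasdekis \cite{BV} later placed SUZZ in a general theory of time changes, for speeds that are bounded below and integrable under the target. Their treatment still takes the ergodicity of the underlying Zig-Zag from \cite{BRZ}, as does the recent survey \cite{Survey}.

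In this article we prove the theorem of \cite{VR} directly, under weaker hypotheses. Apart from the construction of the process and Dynkin's formula, the only result we quote is Harris' theorem. The main simplification is that we never join two prescribed states by a path. Let $G$ be the set of states from which a given open set can be reached. The process cannot enter $G$ from outside. Since it has an invariant probability of full support, it cannot leave $\overline G$ either. It therefore cannot leave $\partial G$. On the other hand, minimising a perturbed potential shows that every non-empty closed set which the process cannot leave has an interior point. Hence $\partial G$ is empty, and connectedness of $\R^d$ finishes the argument.

Several ingredients come from earlier work. Switching every coordinate and then varying the switching times to fill an open set is an idea of \cite{BRZ}, where connectedness is also used. What we add is the argument on $\partial G$, which replaces their Gaussian and local analysis, and the proof by minimisation that every coordinate can be switched. Combining accessibility with a local minorisation is a standard scheme for PDMPs \cite{BLMZ,BHS}. The symmetry from which we derive invariance is the skew-reversibility studied in \cite{AL}. Our Lyapunov function is a variant of those in \cite{BRZ,VR}, with a bounded approximation of the sign function as in \cite[Section 4.4.2]{Mon}. The time change in Lemma \ref{lem:local} is the one in \cite{BV}.

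The article is arranged as follows. Section \ref{sec:suzz} defines the process and states the results. Theorem \ref{thm:nonexp} gives non-explosion, Theorem \ref{thm:inv} invariance of the target, Theorem \ref{thm:small} a minorisation on compact sets, and Theorem \ref{thm:main} exponential ergodicity. Corollary \ref{cor:zz} specialises to the original Zig-Zag. Each of the four theorems is proved in its own appendix.

\section{Speed Up Zig-Zag}\label{sec:suzz}

\subsection{Definition of the Process}

Let $E=\R^d\times\{\pm1\}^d$, and let $F_i(\theta)$ be the vector $\theta$ with its $i$th coordinate reversed. Throughout, $U\in C^1(\R^d)$ satisfies $\int e^{-U}<\infty$, and the target is the probability measure
\[
\mu(dx,d\theta)\propto e^{-U(x)}\,dx\,d\theta
\]
on $E$, where $d\theta$ is counting measure. The speed function $s\in C^1(\R^d)$ is strictly positive. We write
\[
W=U-\log s,\qquad A=s\nabla U-\nabla s=s\nabla W .
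\]
The switching rates are
\[
\lambda_i(x,\theta)=[\theta_iA_i(x)]^++\gamma_i(x),\qquad \lambda=\sum_{i=1}^d\lambda_i,
\]
where the refresh rates $\gamma_i$ are Borel functions with $0\le\gamma_i\le\bar\gamma<\infty$. The process with all $\gamma_i\equiv0$ is called \emph{canonical}.

Let $\Phi_t(x,\theta)$ solve $\dot X=\theta s(X)$ from $x$. It runs through the whole half-line $\{x+r\theta:r\ge0\}$ in time $t^*(x,\theta)=\int_0^\infty s(x+r\theta)^{-1}dr\in(0,\infty]$. The SUZZ process $Z_t=(X_t,\Theta_t)$ follows this flow and jumps from $(x,\theta)$ to $(x,F_i(\theta))$ at rate $\lambda_i(x,\theta)$. It is killed if the position escapes to infinity or the switches accumulate in finite time. It is \emph{non-explosive} if, from every starting point, it is almost surely never killed. On $C^1$ functions its generator acts as
\[
\mathcal Lf(x,\theta)=s(x)\,\theta\cdot\nabla f(x,\theta)+\sum_{i=1}^d\lambda_i(x,\theta)\big(f(x,F_i(\theta))-f(x,\theta)\big).
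\]

Let $P_t$ be the transition kernel of $Z$ on $E$. For Borel $f\ge0$ put
\begin{gather*}
Q_tf(x,\theta)=q_t(x,\theta)f(\Phi_t(x,\theta),\theta),\qquad q_t(x,\theta)=\exp\Big\{-\int_0^t\lambda(\Phi_u(x,\theta),\theta)\,du\Big\},\\
Jf(x,\theta)=\sum_{i=1}^d\lambda_i(x,\theta)f(x,F_i(\theta)),
\end{gather*}
with $Q_tf(x,\theta)=0$ when $t\ge t^*(x,\theta)$. Conditioning on the number of switches and the durations between them gives
\begin{equation}\label{eq:series}
P_tf=Q_tf+\sum_{m\ge1}\int_{u_0+\dots+u_m=t}Q_{u_0}JQ_{u_1}\cdots JQ_{u_m}f\;du_1\cdots du_m ,
\end{equation}
where all $u_k>0$.

\subsection{Stability and Convergence Properties}

We make three assumptions.

\begin{assumption}[Speed Growth]\label{as:1}
$s(x)e^{-U(x)}\to0$, or equivalently $W(x)\to+\infty$, as $\|x\|\to\infty$.
\end{assumption}

\begin{assumption}\label{as:2}
$\liminf_{\|x\|\to\infty}\|A(x)\|_1>2d\bar\gamma$.
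\end{assumption}

\begin{assumption}\label{as:3}
$A\in C^1$ and, as $\|x\|\to\infty$,
\[
\varepsilon(x):=\frac{s(x)}{\|A(x)\|_1}\sum_{i,j=1}^d\frac{|\partial_iA_j(x)|}{(1+|A_j(x)|)^2}\longrightarrow0 .
\]
\end{assumption}

\begin{remark}\label{rem:compare}
These follow from the hypotheses of \cite[Theorem 3.3]{VR}. We use the numbering of the arXiv version.
\begin{itemize}
\item Their Assumption 3.5 is $\|x\|^{d-1}s(x)e^{-U(x)}\to0$, which implies Assumption \ref{as:1}.
\item Their Assumption 3.2 is that the refresh rates depend only on $x$ and are at most $\bar\gamma$, and that outside a ball $\|A\|_1$ exceeds a constant larger than $\max\{3d\bar\gamma,4d(d-1)\bar\gamma\}$. This implies Assumption \ref{as:2}.
\item Their Assumption 3.4 is Assumption \ref{as:3} with $(1+|A_j|)^2$ replaced by $(1+|A_j|)(1+\log(1+\delta|A_j|))$, for every $\delta>0$. Taking $\delta=1$ and using $\log(1+u)\le u$ gives Assumption \ref{as:3}.
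\end{itemize}
We do not need their Assumption 3.3 on iterated logarithms, the conditions $s\in C^2$ and $W\in C^3$, or a non-degenerate local minimum of $W$.
\end{remark}

The first two results contain Theorems 3.1 and 3.2 of \cite{VR}.

\begin{theorem}[Non-Explosion]\label{thm:nonexp}
Under Assumptions \ref{as:1}, \ref{as:2} and \ref{as:3} the process is non-explosive. Moreover, there are $a,b,c>0$ and a continuous function $V$ on $E$ with $\frac12e^{aW}\le V\le\frac32e^{aW}$ such that
\begin{equation}\label{eq:drift}
P_tV\le e^{-ct}V+\frac bc(1-e^{-ct}),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}[Invariant Measure]\label{thm:inv}
If the process is non-explosive, then $\mu$ is invariant.
\end{theorem}

The next result takes the place of the reachability theorem and of the arguments that turn it into irreducibility and aperiodicity.

\begin{theorem}[Small Sets]\label{thm:small}
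Suppose that Assumption \ref{as:1} holds and that the canonical process is non-explosive. There is a probability measure $\nu$ on $E$ with the following property. For every compact $K\subset E$ there are $T,\alpha>0$ such that $P_T(z,\cdot)\ge\alpha\nu$ for all $z\in K$.
\end{theorem}

Our main result follows. By Remark \ref{rem:compare}, it contains \cite[Theorem 3.3]{VR}.

\begin{theorem}[Exponential Ergodicity of SUZZ]\label{thm:main}
Under Assumptions \ref{as:1}, \ref{as:2} and \ref{as:3} there are $a>0$, $M\ge1$ and $\rho<1$ such that, for all $(x,\theta)\in E$ and $t\ge0$,
\[
\|\mathbb P_{x,\theta}(Z_t\in\cdot)-\mu\|_{TV}\le M\big(1+e^{aW(x)}\big)\rho^t .
\]
\end{theorem}

\subsection{Comparison with Results on the Original Zig-Zag}

The original Zig-Zag is the case $s\equiv1$, in which $W=U$, $A=\nabla U$ and the process never explodes. Theorem \ref{thm:small} then shows that compact sets are small for every $C^1$ potential with $U\to+\infty$ and $\int e^{-U}<\infty$. Theorem \ref{thm:main} gives the following.

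\begin{corollary}[Exponential Ergodicity of the Original Zig-Zag]\label{cor:zz}
Let $U\in C^2$ with $\int e^{-U}<\infty$. Suppose that, as $\|x\|\to\infty$,
\[
U(x)\to+\infty,\qquad \liminf\|\nabla U(x)\|_1>2d\bar\gamma,\qquad \frac{\|\mathrm{Hess}\,U(x)\|}{\|\nabla U(x)\|_1}\to0 .
\]
Then the original Zig-Zag process is exponentially ergodic.
\end{corollary}

\begin{remark}
The potential $U(x)=\|x\|_2^4$ is covered by Corollary \ref{cor:zz}. It is not covered by \cite[Theorem 2]{BRZ} or \cite[Corollary 3.1]{VR}, because its only local minimum is degenerate. The survey \cite[Theorem 3.1(ii)]{Survey} states the result of \cite{BRZ} without the $C^3$ and non-degeneracy hypotheses, and refers to \cite{BRZ} for the proof. Corollary \ref{cor:zz} justifies that formulation of the convergence in total variation.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:nonexp} (Non-Explosion)}

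\begin{proof}[Proof of Theorem \ref{thm:nonexp}]
Choose $A_0$ with $2d\bar\gamma<A_0<\liminf\|A(x)\|_1$. Then choose $a\in(0,\frac1{2d}]$ and $\kappa\in(0,1]$ so small that
\[
\beta:=1-ad-2d(\kappa+\bar\gamma)/A_0>0 .
\]
The function $\phi(u)=u/(\kappa+|u|)$ is odd and $C^1$, and it satisfies
\begin{equation}\label{eq:phi}
|\phi(u)|<1,\qquad 0<\phi'(u)\le\frac1{\kappa(1+|u|)^2},\qquad u-2u^+\phi(u)\le-|u|+2\kappa .
\end{equation}
For the last bound, the left side equals $-|u|$ when $u\le0$ and $-u+2\kappa\phi(u)$ when $u>0$. Write $u_i=\theta_iA_i(x)$ and set
\[
V(x,\theta)=e^{aW(x)}\Big(1+a\sum_{i=1}^d\phi(u_i)\Big).
\]
Then $V\in C^1$ and $\frac12e^{aW}\le V\le\frac32e^{aW}$. We have $s\,\theta\cdot\nabla W=\sum_iu_i$, and switching coordinate $i$ changes $V$ by $-2ae^{aW}\phi(u_i)$. Hence, by \eqref{eq:phi}, for large $\|x\|$,
\begin{align*}
\frac{\mathcal LV}{ae^{aW}}&=\sum_i\big(u_i-2(u_i^++\gamma_i)\phi(u_i)\big)+a\sum_{i,j}u_i\phi(u_j)+s\sum_{i,j}\theta_i\theta_j\,\partial_iA_j\,\phi'(u_j)\\
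&\le-\|A\|_1+2d(\kappa+\bar\gamma)+ad\|A\|_1+\kappa^{-1}\varepsilon(x)\|A\|_1\\
&\le-\big(\beta-\kappa^{-1}\varepsilon(x)\big)\|A\|_1\;\le\;-\beta A_0/2 .
\end{align*}
Since $V$ and $\mathcal LV$ are locally bounded, $\mathcal LV\le-cV+b$ on $E$, with $c=a\beta A_0/3$ and some $b>0$.

Let $\zeta_m$ be the exit time of $X$ from the ball of radius $m$. The speed and the rates are bounded on this ball. So the number of switches before $t\wedge\zeta_m$ has finite mean, and Dynkin's formula \cite{Davis} applies to the stopped process. For a starting point $z$ in the ball it gives
\[
\mathbb E_z\big[e^{c(t\wedge\zeta_m)}V(Z_{t\wedge\zeta_m})\big]\le V(z)+\frac bc(e^{ct}-1).
\]
By Assumption \ref{as:1}, $V\to\infty$ as $\|x\|\to\infty$, so $\mathbb P_z(\zeta_m\le t)\to0$ as $m\to\infty$. Thus almost surely the process spends $[0,t]$ in some ball, where it switches finitely often. This is non-explosion, and Fatou's lemma gives \eqref{eq:drift}.
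\end{proof}

\section{Proof of Theorem \ref{thm:inv} (Invariant Measure)}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
For Borel $f,g\ge0$ let $\langle f,g\rangle=\int f(x,\theta)g(x,-\theta)\,\mu(dx,d\theta)$. We show that $J$ and $Q_t$ are symmetric for this form.

The rate $\lambda_i$ depends on $\theta$ only through $\theta_i$, so $\lambda_i(x,F_i(\theta))=\lambda_i(x,-\theta)$. Substituting $\theta\mapsto F_i(\theta)$ in the $i$th term gives $\langle Jf,g\rangle=\langle f,Jg\rangle$.

Now fix $\theta$ and $t$. The map $x\mapsto y=\Phi_t(x,\theta)$ is a bijection from $\{t^*(\cdot,\theta)>t\}$ onto $\{t^*(\cdot,-\theta)>t\}$, with inverse $\Phi_t(\cdot,-\theta)$. It preserves the measure $dx/s(x)$. Indeed, on each line parallel to $\theta$ it is a translation in the coordinate $\int dr/s$. Integrating the identity $\lambda(\cdot,\theta)-\lambda(\cdot,-\theta)=s\,\theta\cdot\nabla W$ along the flow from $x$ to $y$ gives
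\[
e^{-W(x)}q_t(x,\theta)=e^{-W(y)}q_t(y,-\theta).
\]
Since $e^{-U}dx=e^{-W}dx/s$, the change of variables $x\mapsto y$ yields
\[
\int Q_tf(x,\theta)\,g(x,-\theta)\,e^{-U(x)}dx=\int f(y,\theta)\,Q_tg(y,-\theta)\,e^{-U(y)}dy .
\]
Summing over $\theta$ gives $\langle Q_tf,g\rangle=\langle f,Q_tg\rangle$.

Each term of \eqref{eq:series} is unchanged when the order of $u_0,\dots,u_m$ is reversed, so $P_t$ is symmetric too. Non-explosion means $P_t1=1$, and therefore
\[
\mu(P_tf)=\langle P_tf,1\rangle=\langle f,P_t1\rangle=\mu(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:small} (Small Sets)}

Let a superscript $0$ denote the canonical process. Since $J\ge J^0$ and $Q_t\ge e^{-d\bar\gamma t}Q_t^0$, \eqref{eq:series} gives $P_t\ge e^{-d\bar\gamma t}P_t^0$. It therefore suffices to treat the canonical process, and \emph{in this appendix we take $\gamma_i\equiv0$}. By Theorem \ref{thm:inv}, $\mu$ is invariant.

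We record two facts. First, the rates are now continuous and $\{t^*>t\}$ is open, so $J$ and $Q_t$ preserve non-negative lower semicontinuous functions. By \eqref{eq:series} and Fatou's lemma,
\begin{equation}\label{eq:lsc}
z\mapsto P_t(z,O)\ \text{ is lower semicontinuous for every open } O\subset E .
\end{equation}
Second, for each $\theta$ the function $W(x)-\sum_i\theta_i\arctan x_i$ has a minimiser $x^\theta$, by Assumption \ref{as:1}. Its gradient vanishes there, so
\begin{equation}\label{eq:uphill}
\theta_i\,\partial_iW(x^\theta)>0\qquad\text{for all } i .
\end{equation}

\begin{definition}
A set $C\subset E$ is \emph{absorbing} if $P_t(z,E\setminus C)=0$ for all $z\in C$ and $t\ge0$. A \emph{move} from $(x,\theta)$ is either a step to $(x+r\theta,\theta)$ with $r\ge0$, or a switch to $(x,F_i(\theta))$ for some $i$ with $\theta_i\partial_iW(x)>0$. A set is \emph{stable} if no move leads out of it.
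\end{definition}

\begin{lemma}\label{lem:interior}
Every non-empty closed absorbing set $C$ is stable and has an interior point.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:interior}]
Let $z=(x,\theta)\in C$. If a step from $z$ left $C$, then $Q_t1_{E\setminus C}(z)>0$ for some $t$. If a switch from $z$ left $C$, then, as $E\setminus C$ is open and the rates are continuous, the term $m=1$ of \eqref{eq:series} for $P_t1_{E\setminus C}(z)$ would be positive for small $t$. Both are impossible, so $C$ is stable.

We claim that, from any state $(x,\theta)$ and for any $i$, some finite sequence of moves reverses $\theta_i$. Suppose not, and let $S$ be the closure of the set of states obtained from $(x,\theta)$ by finitely many moves. Then $\eta_i=\theta_i$ for all $(y,\eta)\in S$. Also $S$ is stable, because the condition for a switch is open. By Assumption \ref{as:1}, the function
\[
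\widetilde W(y)=W(y)-\theta_i\arctan y_i
\]
attains its minimum over $S$ at some $(y,\eta)$. After switching every $j$ with $\eta_j\partial_jW(y)>0$, we may assume that $\eta\cdot\nabla W(y)\le0$. Then $\eta\cdot\nabla\widetilde W(y)\le-1/(1+y_i^2)<0$. A short step now lowers $\widetilde W$ without leaving $S$, and this contradiction proves the claim.

Apply the claim for $i=1,\dots,d$ in turn, starting from $z\in C$. We obtain steps of lengths $r_0,\dots,r_m\ge0$ in directions $\theta^0,\dots,\theta^m$, separated by single switches, in which every coordinate is switched. The differences $\theta^k-\theta^{k-1}$ include a non-zero multiple of each coordinate vector, so $\theta^0,\dots,\theta^m$ span $\R^d$. For small $\epsilon>0$ the switches remain allowed when each $r_k$ is replaced by any $r_k'\in(r_k,r_k+\epsilon)$. Hence $C$ contains all the states $(x+\sum_kr_k'\theta^k,\theta^m)$. They form an open set, because a surjective linear map is open.
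\end{proof}

\begin{proposition}[Accessibility]\label{prop:access}
If $O\subset E$ is open and non-empty, then $h(z):=\int_0^\infty P_t(z,O)\,dt>0$ for every $z\in E$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:access}]
Let $G=\{h>0\}$ and $C=E\setminus G$. The set $G$ contains $O$, and it is open by \eqref{eq:lsc} and Fatou's lemma. Since $P_th\le h$, the set $C$ is absorbing. By invariance,
\[
\mu(C)=\int_EP_t(z,C)\,\mu(dz)=\mu(C)+\int_GP_t(z,C)\,\mu(dz),
\]
so $P_t(z,C)=0$ for $\mu$-almost every $z\in G$. Thus the set $\{z:P_t(z,E\setminus\overline G)>0\}$, which is open by \eqref{eq:lsc}, meets $G$ in an open $\mu$-null set. As $\mu$ has full support, it does not meet $G$ at all. Being open, it does not meet $\overline G$ either. This shows that $\overline G$ is absorbing.

It follows that $\partial G=\overline G\cap C$ is closed and absorbing. The boundary of an open set has no interior point, so $\partial G=\emptyset$ by Lemma \ref{lem:interior}. Therefore $C$ is a union of connected components $\R^d\times\{\theta\}$ of $E$. Suppose that it contains one of them. By \eqref{eq:uphill}, any set of coordinates can be switched at $(x^\theta,\theta)$. Since $C$ is stable, it meets every component, so $C=E$. This contradicts $O\subset G$. Hence $C=\emptyset$.
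\end{proof}

It remains to find one small open set. When $s$ is not constant, the position at a fixed time is not an affine function of the switching times. We therefore measure paths by length, and recover the time from the intermediate value theorem. Write $\one=(1,\dots,1)$.

\begin{lemma}[Local Minorisation]\label{lem:local}
There are an open cube $B\subset\R^d$ and $t_0,\alpha_0>0$ such that
\[
P_t((x,\one),\cdot)\ge\alpha_0\nu\qquad\text{for all } x\in B,\ t\in[t_0,2t_0),
\]
where $\nu$ is the uniform distribution on $B\times\{-\one\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By \eqref{eq:uphill}, all $\partial_iW$ are positive on some cube $D=x^{\one}+[-R,R]^d$. Let $\underline s$ and $\overline s$ be the minimum and maximum of $s$ on $D$, and put
\[
t_0=R/(2\overline s),\qquad \delta=\underline s\,t_0/2\le R/4,\qquad B=x^{\one}+(-\delta,\delta)^d .
\]
Run the process on the clock $r=\int_0^ts(X_u)\,du$. Since $\lambda_i\,dt=(\lambda_i/s)\,dr$, it then moves with velocity $\theta$ and switches coordinate $i$ at rate $[\theta_i\partial_iW]^+$.

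For $x,y\in B$ and $r\in[2\delta,R]$, consider the path $p$ with coordinates
\[
p_i(u)=\min\{x_i+u,\;y_i+r-u\},\qquad 0\le u\le r .
\]
It leads from $(x,\one)$ to $(y,-\one)$ inside $D$, and it switches coordinate $i$ exactly once, at $r_i=(r+y_i-x_i)/2\in(0,r)$. On the original clock it lasts
\[
\tau_{x,y}(r)=\int_0^r\frac{du}{s(p(u))} .
\]
We have $\tau_{x,y}(2\delta)\le t_0$ and $\tau_{x,y}(R)\ge2t_0$. Changing $r$ by $\epsilon$ moves each $p_i(u)$ by at most $\epsilon$, and $1/s$ is bounded and Lipschitz on $D$. So $\tau_{x,y}$ is Lipschitz, with a constant $L$ independent of $x$ and $y$. Every interval $I\subset[t_0,2t_0]$ is thus the image of $\tau_{x,y}^{-1}(I)$ under an $L$-Lipschitz map, whence
\begin{equation}\label{eq:time}
\mathrm{Leb}\{r\in[2\delta,R]:\tau_{x,y}(r)\in I\}\ge|I|/L .
\end{equation}

Fix $x$ and $r$, and consider the event that each coordinate switches exactly once up to $r$. On this event the switching points $(r_1,\dots,r_d)$ have density
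\[
\prod_{i=1}^d\partial_iW(p(r_i))\cdot\exp\Big\{-\int_0^r\frac{\lambda}{s}(p(u),p'(u))\,du\Big\}
\]
at the paths above. This is bounded below by a constant $w>0$ depending only on $W$ and $D$. Let $f\ge0$ be bounded and continuous. Using $dt=dr/s$, then $dr_1\cdots dr_d=2^{-d}dy$, and then \eqref{eq:time}, we obtain
\begin{align*}
\int_IP_tf(x,\one)\,dt&\ge\frac{w}{2^d\,\overline s}\int_{2\delta}^R\int_B1_I(\tau_{x,y}(r))\,f(y,-\one)\,dy\,dr\\
&\ge\frac{w\,|I|}{2^d\,\overline s\,L}\int_Bf(y,-\one)\,dy .
\end{align*}
The function $t\mapsto P_tf(x,\one)$ is right-continuous, because the paths are. Take $I=[t,t+\epsilon]$, divide by $\epsilon$ and let $\epsilon\downarrow0$. This gives $P_tf(x,\one)\ge\alpha_0\nu(f)$ with $\alpha_0=w\,\mathrm{Leb}(B)/(2^d\,\overline s\,L)$, and the inequality between the measures follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $B$, $t_0$ and $\nu$ from Lemma \ref{lem:local}, and let $O=B\times\{\one\}$. Call $t$ \emph{good} if there is $\alpha_t>0$ such that $P_t(z,\cdot)\ge\alpha_t\nu$ for all $z\in O$. Every $t\in[t_0,2t_0)$ is good. By Proposition \ref{prop:access}, $\nu(h)>0$, so $\nu P_u(O)>0$ for some $u$. If $t$ and $t'$ are good, then so is $t+u+t'$, by the Markov property. The good times therefore contain $(n-1)u+[nt_0,2nt_0)$ for every $n\ge1$, and hence a half-line.

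By Proposition \ref{prop:access} and \eqref{eq:lsc}, the sets $\{z:P_t(z,O)>\epsilon\}$ with $t,\epsilon>0$ form an open cover of $E$. Finitely many of them, with parameters $(t_j,\epsilon_j)$, cover $K$. Choose $T$ so large that every $T-t_j$ is good. Then $P_T(z,\cdot)\ge\big(\min_j\epsilon_j\alpha_{T-t_j}\big)\nu$ for all $z\in K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (Exponential Ergodicity)}

We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}.

\begin{theorem}[Harris; Hairer--Mattingly]\label{thm:harris}
Let $P$ be a Markov kernel and $V\ge0$ a finite measurable function with $PV\le qV+k$, where $q\in(0,1)$ and $k\ge0$. Suppose that there are $R>2k/(1-q)$, $\alpha>0$ and a probability measure $\nu$ such that $P(z,\cdot)\ge\alpha\nu$ whenever $V(z)\le R$. Then $P$ has a unique invariant probability measure $\mu_*$, and there are $M_0>0$ and $\rho_0\in(0,1)$ such that
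\[
\|P^n(z,\cdot)-\mu_*\|_{TV}\le M_0(1+V(z))\rho_0^n\qquad\text{for all } z \text{ and } n .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumptions remain true when the refresh rates are set to zero. By Theorem \ref{thm:nonexp}, both the process and its canonical version are therefore non-explosive. Let $V$, $a$, $b$ and $c$ be as in that theorem. The set $K=\{V\le3b/c\}$ is compact, so Theorem \ref{thm:small} gives $T,\alpha>0$ with $P_T(z,\cdot)\ge\alpha\nu$ on $K$.

By \eqref{eq:drift}, Theorem \ref{thm:harris} applies to $P_T$ with $q=e^{-cT}$, $k=(1-q)b/c$ and $R=3b/c$. By Theorem \ref{thm:inv}, $\mu_*=\mu$. Since $\mu$ is invariant, $\|P_t(z,\cdot)-\mu\|_{TV}$ is non-increasing in $t$, and so
\[
\|P_t(z,\cdot)-\mu\|_{TV}\le M_0(1+V(z))\rho_0^{\lfloor t/T\rfloor}.
\]
As $V\le\frac32e^{aW}$, the theorem follows with $\rho=\rho_0^{1/T}$ and $M=\max\{1,3M_0/(2\rho_0)\}$.
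\end{proof}

\end{document}
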